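# Learning Families of DFAs and Parity Automata in Polynomial Time with Compressed Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Families of DFAs (FDFAs) were adopted as acceptors of ω-regular languages in the hope of extending Angluin's learning algorithm to infinite words. Saturated FDFAs are at most polynomially larger than deterministic parity automata, and are sometimes exponentially smaller. The known learning algorithms do not benefit from this, since they learn canonical FDFAs, which can be exponentially larger than both.

We give a deterministic algorithm that learns every ω-regular language from membership and equivalence queries, in time polynomial in the size of the *smallest* saturated FDFA for the language and in the size of the counterexamples. The same algorithm is polynomial in the size of the smallest deterministic parity automaton, with no restriction on the number of colors. It is also polynomial in the sizes of the smallest deterministic Muller automaton and the smallest consistent layered automaton.

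The hypotheses are chains of co-Büchi automata. Membership queries concern ultimately periodic words, whose prefix and period are written as straight-line programs. A teacher who holds an acceptor of any of the above types can answer all queries in polynomial time. The time bound relies on the compression, as the queried words may be exponentially long when written out.

## 1. Introduction

In 1987, Angluin showed that regular languages can be learned in polynomial time from a teacher who answers membership and equivalence queries [Ang87]. Her algorithm became a common tool in verification. Since reactive systems are specified by languages of infinite words, a counterpart for ω-regular languages has long been sought. Maler and Pnueli provided one for the languages of deterministic weak automata [MP95].

Beyond that class, the states of an automaton need not correspond to the residuals of its language. A language may have a single residual and still require a large automaton. Even when there is one state per residual, polynomial-time learning is as hard as in the general case [BL21].

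One response has been to change the acceptor. Algorithms are known that learn a DFA for the set of words $u\$v$ such that $uv^\omega$ is in the language [FCC+08], canonical FDFAs [AF16], multiplicity automata [AAF20], and fully saturated FDFAs [BLLS25]. Their cost is governed by these representations rather than by a smallest deterministic ω-automaton. In particular, the syntactic and the fully saturated FDFA of a language can be exponentially larger than a deterministic parity automaton (DPA) for it [BLLS25].

Another response has been to change the requirements. Michaliszyn and Otop learn DPAs with additional loop-index queries, which reveal information about a particular automaton held by the teacher [MO22]. Chase and Freitag bound the number of queries for FDFAs polynomially, but not the time needed to find these queries [CF20]. Löding and Walukiewicz learn history-deterministic co-Büchi automata from samples, and pose query learning as an open direction [LW25].

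Angluin, Boker and Fisman showed that arbitrary *saturated* FDFAs are an attractive target [ABF18]. They are at most polynomially larger than DPAs, can be exponentially smaller, and have easy decision problems. This raises two concrete questions. Can a language be learned in time polynomial in its smallest saturated FDFA, by queries whose answers depend only on the language? Can it at least be learned in time polynomial in its smallest DPA?

We answer both questions positively, for a learner that may abbreviate the words it asks about.

**Theorem 1.1.** *There is a deterministic algorithm that exactly learns every ω-regular language $L\subseteq\Sigma^\omega$ from membership queries on compressed ultimately periodic words and equivalence queries on chains of co-Büchi automata. Its running time is polynomial in $|\Sigma|$, in the size of the largest counterexample, and in the size of the smallest acceptor of $L$ among*

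- *saturated FDFAs,*
- *deterministic parity automata, with any number of colors,*
- *deterministic Muller automata, and*
- *consistent layered automata.*

*The algorithm is told neither the size nor the type of this acceptor.*

Layered automata [CLW26] include the minimal history-deterministic co-Büchi automata, so these are covered too.

The theorem has two limitations. First, the hypotheses are not FDFAs or DPAs. They are chains in the style of Ehlers and Schewe [ES22], and need not be canonical. Second, words are given by straight-line programs, much as trees are given by DAGs in the learning algorithm of Marušić and Worrell [MW15]. A compressed query reveals nothing beyond the membership of a single word, and we show that it is easy to answer. Yet if every query must be spelled out, our algorithm makes polynomially many queries of possibly exponential length. We do not obtain polynomial time under that convention.

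The algorithm works with *towers*, which are nested periods that are alternately accepted and rejected. These are Wagner's chains [Wag79], in the form of chains of idempotents studied by Carton and Perrin [CP97]. A tower determines a regular language, consisting of the words that can be inserted into its innermost period without destroying the alternation. The hypothesis is assembled from DFAs for such languages.

Two difficulties arise. The DFA of a tower may be exponentially large. We show that once too many of its states are exposed, the exposing words can be used to reduce the rank of the tower, which can happen only linearly often. This step is related in purpose to the search for "pointed" classes in [LW25]. The number of towers may also be exponential. We control it by merging each new counterexample with an earlier tower, as is done with examples in learning Horn formulas [AFP92]. The earlier tower is chosen by a rule that recalls the pigeonhole proof of the Erdős–Szekeres theorem.

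## 2. Preliminaries

Unless stated otherwise, an *automaton* is deterministic and complete, and has no acceptance condition. In a *partial* automaton, transitions may be undefined. We write $s\cdot x$ for the state reached from $s$ on the finite word $x$, and $\mathcal A(x)$ for the state reached from the initial state of $\mathcal A$. The word $x$ *loops at* $s$ if $s\cdot x=s$. NBA stands for nondeterministic Büchi automaton.

A *lasso* is a pair $(u,v)\in\Sigma^*\times\Sigma^+$. For an ω-regular language $L$, let $L(u,v)$ be $1$ if $uv^\omega\in L$, and $0$ otherwise. The *residual* of a word $x$ is the function $(u,v)\mapsto L(xu,v)$.

### Acceptors

An *FDFA* consists of a leading automaton $\mathcal Q$ and a progress DFA $\mathcal P_q$ for each of its states $q$. Its size is $(n,k)$ if $\mathcal Q$ has $n$ states and the largest $\mathcal P_q$ has $k$ states. Given a lasso $(u,v)$, take the least $i\ge0$ and $j\ge1$ such that $v^j$ loops at $q=\mathcal Q(uv^i)$. The lasso is accepted if $\mathcal P_q$ accepts $v^j$. A *saturated FDFA for $L$* is one that accepts exactly the lassos with $L(u,v)=1$.

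We use three polynomial-time constructions from [ABF18, Theorems 4.1, 5.4 and 5.8]. A saturated FDFA can be complemented without changing its size. A DPA with $n$ states and $k$ colors has an equivalent saturated FDFA of size $(n,kn)$. A saturated FDFA of size $(n,k)$ has an equivalent NBA with $O(n^2k^3)$ states.

A *deterministic Muller automaton* is an automaton together with an explicit list $\mathcal M$ of sets of states. It accepts a word if the set of states visited infinitely often is in $\mathcal M$. The list counts towards its size.

A *layered automaton* [CLW26] consists of partial automata $\mathcal A_1,\dots,\mathcal A_d$, where $\mathcal A_1$ is complete and has an initial state, and of transition-preserving maps from each $\mathcal A_{i+1}$ to $\mathcal A_i$. A state is a *child* of its image, and every state counts as a descendant of itself. We use the following semantic formulation of being *consistent and recognizing $L$*. Suppose that a state $p$ of $\mathcal A_i$ is a descendant of $\mathcal A_1(u)$, that $w\in\Sigma^\omega$ has a run from $p$, and that no suffix of this run is the image of a run of $\mathcal A_{i+1}$. Then $uw\in L$ iff $i$ is even.

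### Compressed words and queries

A *straight-line program* is a list of definitions, each of which is a letter, the empty word, or the concatenation of two earlier definitions. A word given in this way is *compressed*. A program of depth $D$ defines a word of length at most $2^D$.

Concatenation adds one definition, and taking the $j$-th power adds $O(\log j)$ definitions. Taking a suffix adds at most $D$ definitions and does not increase the depth, since only one branch of the derivation is rebuilt. The length of a compressed word, its $i$-th letter, and the state that a given automaton reaches on its first $i$ letters are all computable in polynomial time.

In a *membership query*, the learner presents compressed words $u,v$ and receives $L(u,v)$. In an *equivalence query*, it presents an acceptor of the kind defined in Section 3. The teacher either confirms that it recognizes $L$ or returns a lasso, plain or compressed, on which it errs. The teacher may choose any such lasso.

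### Observation tables

We use the tables of [Ang87], with the binary search of Rivest and Schapire [RS93], for two kinds of functions $F(x,t)$ of a word $x$ and a *test* $t$:

- For a language $K$ of finite words, the tests are words, and $F(x,t)=1$ iff $xt\in K$.
- For the residuals of $L$, the tests are lassos, and $F(x,(u,v))=L(xu,v)$.

In both cases a test can be prefixed by a word, so that $F(xy,t)=F(x,yt)$.

A *table* consists of a finite set $E$ of tests and a prefix-closed set $A\ni\epsilon$ of words whose *rows* $(F(a,t))_{t\in E}$ are distinct. To *close* it, one repeatedly adds to $A$ a word $a\sigma\in A\Sigma$ with a new row. A closed table defines an automaton $\mathcal A$ with states $A$ and initial state $\epsilon$, in which $a\cdot\sigma$ is the element having the row of $a\sigma$. For a language $K$, we keep $\epsilon\in E$ and let $A\cap K$ be the set of accepting states.

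**Lemma 2.1** (cf. [RS93]). *Given a closed table and compressed $x,t$ with $F(x,t)\ne F(\mathcal A(x),t)$, one can find a test whose addition creates a new row in $A\Sigma$. This takes polynomial time and polynomially many evaluations of $F$.*

*Proof.* Let $x=\sigma_1\cdots\sigma_\ell$ and $b_i=F(\mathcal A(\sigma_1\cdots\sigma_i),\,\sigma_{i+1}\cdots\sigma_\ell t)$. Since $b_0\neq b_\ell$, binary search finds an $i$ with $b_{i-1}\ne b_i$. Let $a=\mathcal A(\sigma_1\cdots\sigma_{i-1})$. The test $\sigma_{i+1}\cdots\sigma_\ell t$ separates $a\sigma_i$ from the only element of $A$ that had the same row. ∎

## 3. Chains of Monitors

Our hypotheses have a leading automaton, as FDFAs do. In place of progress DFAs, they have partial automata that try to follow a suffix of the input forever. The highest one that succeeds determines the verdict.

**Definition 3.1.** Let $\mathcal R$ be an automaton.

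- A *monitor* over $\mathcal R$ is a partial automaton with a map $\lambda$ from its states to those of $\mathcal R$, such that $\lambda(c\cdot\sigma)=\lambda(c)\cdot\sigma$ whenever $c\cdot\sigma$ is defined.
- The monitor *catches* an ω-word if this word can be written as $uw$, where $w$ has an infinite run from some state $c$ with $\lambda(c)=\mathcal R(u)$.
- A *chain* consists of a leading automaton $\mathcal R$ and finitely many monitors over it, each with a positive integer *level*.
- The level of an ω-word is the largest level of a monitor that catches it, or $0$ if there is none. The chain accepts the words of odd level.

The words of level at least $j$ are recognized by a nondeterministic co-Büchi automaton, which follows $\mathcal R$ and at some point moves to a monitor of level at least $j$. A chain thus describes a decreasing sequence of co-Büchi languages, with the alternating semantics of [ES22].

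A consistent layered automaton is itself a chain: take $\mathcal R=\mathcal A_1$, and give each $\mathcal A_i$ with $i\geq 2$ the level $i-1$.

### Decision procedures

We show that chains do not burden the teacher. The reason is that monitors are deterministic, so their runs can be terminated one at a time.

**Lemma 3.2.** *Given an NBA $\mathcal B$ and a set of monitors over $\mathcal R$, one can decide in polynomial time whether $\mathcal B$ accepts a word that none of them catches, and if so find a lasso for such a word.*

*Proof.* Replace $\mathcal B$ by its product with $\mathcal R$, so that every state $b$ has a label $\lambda(b)$ in $\mathcal R$. For a reachable accepting state $b$ that lies on a cycle, let $Z_b$ be the set of nonempty words that label a path from $b$ to $b$.

Call $b$ *free* if, for every monitor state $c$ with $\lambda(c)=\lambda(b)$, some word of $Z_b$ has no run from $c$. For each $c$, this is a reachability question in the product of $\mathcal B$ with the monitor, completed by a sink. We claim that the required word exists iff some state is free.

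Suppose that $b$ is free, and start with a shortest $z\in Z_b$. As long as $z$ has a run from some $c$ with $\lambda(c)=\lambda(b)$, append to it a shortest word of $Z_b$ that has no run from $c\cdot z$. Each step decreases the number of such states $c$. For the final $z$ and a word $u$ leading to $b$, the word $uz^\omega$ is accepted by $\mathcal B$. It is not caught, because a run on one of its suffixes would read a full copy of $z$ from a state labeled $\lambda(b)$.

Suppose that $b$ is not free, as witnessed by $c$. Since $Z_b$ is closed under concatenation, every word of $Z_b^\omega$ has a run from $c$. Hence every word with a run of $\mathcal B$ that visits $b$ infinitely often is caught. ∎

**Proposition 3.3.** *Equivalence of a chain to a saturated FDFA, a DPA, a deterministic Muller automaton, or another chain is decidable in polynomial time. A counterexample, if there is one, can be found within the same bound.*

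*Proof.* In the first three cases, both $L$ and its complement have NBAs that are constructible in polynomial time. For FDFAs and DPAs this follows from the constructions quoted in Section 2.

For a Muller automaton, list $\mathcal M$ as $F_1,\dots,F_m$ by nondecreasing cardinality. A set $S$ is outside $\mathcal M$ iff either it is contained in no $F_i$, or there are $j$ and $p\in F_j$ such that $S\subseteq F_j\setminus\{p\}$ and $S\not\subseteq F_i$ for all $i<j$. Each of these alternatives, like each condition $S=F_j$, asks that the run eventually stay in one set and visit each of several sets infinitely often. Each therefore has a polynomial NBA.

Now, for each level $j$ of the chain, including $0$, intersect an NBA for the words of level at least $j$ with the NBA for $L$ if $j$ is even, and with the NBA for its complement if $j$ is odd. Apply Lemma 3.2 to the result and the monitors of level greater than $j$.

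Two chains can be given the same leading automaton by taking products. For levels $i,j$ of different parity, apply Lemma 3.2 to an NBA for the words of level at least $i$ in the first chain and at least $j$ in the second, and to the monitors exceeding these respective levels. ∎

## 4. Towers and Frames

This section isolates the property of the target acceptor that the learner needs, and shows that all four types of acceptors have it.

Fix an ω-regular language $L$ and an automaton $\mathcal G$, which need not have an initial state. Write $x\equiv y$ if $s\cdot x=s\cdot y$ for all states $s$ of $\mathcal G$. This is a congruence. An *idempotent* is a nonempty word $e$ with $ee\equiv e$. For idempotents, write $f\le e$ if $ef\equiv f\equiv fe$. This relation is transitive. Intuitively, it says that the period $f$ already contains everything that happens in the period $e$.

**Definition 4.1.**

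- A *tower* of *height* $h\geq 1$ is a tuple $\tau=(u;e_1,\dots,e_h)$, where $e_1\le\dots\le e_h$ are idempotents, $ue_1\equiv u$, and $L(u,e_i)=i\bmod 2$ for all $i$. Its *top* is $e_h$.
- Let $s$ be a state of $\mathcal G$, let $X$ be the set of words that loop at $s$, and let $X_i=(X\cup\{e_i,\dots,e_h\})^*$. The state $s$ is an *anchor* of $\tau$ if $e_h\in X$ and
$$L(uy,\,e_iz)=L(u,e_i)\qquad\text{for all } i\le h,\ y\in X_1,\ z\in X_i. \tag{1}$$
- The automaton $\mathcal G$ is a *frame* for $L$ if:
  - **(F1)** $L(u,v)$ depends only on the $\equiv$-classes of $u$ and $v$;
  - **(F2)** $L$ has at most $|\mathcal G|$ residuals; and
  - **(F3)** every tower has an anchor.

Thus, the loops at an anchor can be inserted into a tower without changing any verdict. A frame may have exponentially many towers, but it has few anchors.

The learner never sees the frame. It only uses an upper bound on the number of its states.

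### 4.1. From acceptors to frames

In the following proofs we use that every tower satisfies $ue_i\equiv ue_1e_i\equiv u$ for all $i$.

We start with FDFAs. A progress DFA only provides a right congruence. Saturation lets us rotate the period, and thereby use this congruence on both sides.

**Theorem 4.2.** *If $L$ has a saturated FDFA of size $(n,k)$, then it has a frame with at most $n+n^2k$ states. If it has a DPA with $n$ states and $k$ colors, then it has a frame with at most $n+n^3k$ states.*

*Proof.* The second claim follows from the first, by the translation of DPAs to FDFAs.

*Construction.* Let $\mathcal G$ be the disjoint union of $\mathcal Q$ and all the products $\mathcal Q\times\mathcal P_q$.

*Correctness.* Conditions (F1) and (F2) follow directly from the definition of acceptance. Consider a tower $(u;e_1,\dots,e_h)$, and let $q=\mathcal Q(u)$. All the $e_i$ loop at $q$. Let $s$ be the state $(q,\mathcal P_q(e_h))$ of $\mathcal Q\times\mathcal P_q$. Since $e_h$ is idempotent, it loops at $s$.

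For nonempty words $x,x'$ that loop at $q$, write $x\approx x'$ if $L(u,yxz)=L(u,yx'z)$ for all $y,z$ that loop at $q$. This equivalence is preserved by multiplication with such loops on either side. We have $u(yxz)^\omega=uy(xzy)^\omega$ and $\mathcal Q(uy)=q$, so $L(u,yxz)=1$ iff $\mathcal P_q$ accepts $xzy$. Therefore $\mathcal P_q(x)=\mathcal P_q(x')$ implies $x\approx x'$. In particular, $x\equiv x'$ implies $x\approx x'$.

If $x$ loops at $s$, then it loops at $q$ and $\mathcal P_q(e_hx)=\mathcal P_q(e_h)$. Hence
$$e_ix\approx e_ie_hx\approx e_ie_h\approx e_i .$$
Also, $e_ie_j\approx e_i$ for $j\ge i$. By induction, $e_iz\approx e_i$ for all $z\in X_i$. Every $y\in X_1$ loops at $q$, so $L(uy,e_iz)=L(u,e_iz)=L(u,e_i)$. ∎

For a Muller automaton, the frame records which accepting sets contain a loop, and which of their states the loop avoids.

**Theorem 4.3.** *If $L$ has a deterministic Muller automaton with $n$ states and $m$ accepting sets, then it has a frame with at most $n+1+mn(n+1)$ states.*

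*Proof.*

*Construction.* Let the automaton be $\mathcal Q$, with the list $\mathcal M$. Let $\mathcal S$ consist of the sets $F$ and $F\setminus\{p\}$, for $F\in\mathcal M$ and $p\in F$. The frame is the disjoint union of $\mathcal Q$, a sink, and a copy of $\mathcal Q$ restricted to $S$ for each $S\in\mathcal S$. The states of this copy are written $(q,S)$, and its transitions that leave $S$ are redirected to the sink.

*Correctness.* Condition (F2) is clear. For a word $x$ that loops at a state $q$ of $\mathcal Q$, let $V(x)$ be the set of states on this loop, and let $U(x)=\{S\in\mathcal S\mid V(x)\subseteq S\}$. Then $U(xy)=U(x)\cap U(y)$. The set $U(x)$ depends only on the $\equiv$-class of $x$, and it determines whether $V(x)\in\mathcal M$. Taking $x=v^{n!}$ and $q=\mathcal Q(ux)$ gives (F1).

Consider a tower $(u;e_1,\dots,e_h)$, and let $q=\mathcal Q(u)$. Since $e_i\equiv e_ie_{i+1}$, we have $U(e_1)\subseteq\dots\subseteq U(e_h)$. The anchor will have the form $(q,S)$. The prefix $y$ in (1) then loops at $q$ and has no effect.

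If $h$ is odd, then $V(e_h)\in\mathcal M$, and we take $s=(q,V(e_h))$. Every $x$ that loops at $s$ has $U(x)\supseteq U(e_h)$. Thus $U(e_iz)=U(e_i)$ for $z\in X_i$, which gives (1).

If $h$ is even, then $F_0=V(e_{h-1})$ is in $\mathcal M$, and $F_0\in U(e_{h-1})\subseteq U(e_h)$. Choose an inclusion-minimal $F\in\mathcal M$ with $V(e_h)\subseteq F\subseteq F_0$. As $V(e_h)\notin\mathcal M$, there is a state $p\in F\setminus V(e_h)$. Take $s=(q,F\setminus\{p\})$.

Every $x$ that loops at $s$ has $U(x)\supseteq U(e_{h-1})$, which gives (1) for $i<h$ as before. For $i=h$ and $z\in X_h$, we have $V(e_h)\subseteq V(e_hz)\subseteq F\setminus\{p\}$. By the minimality of $F$, the set $V(e_hz)$ is not in $\mathcal M$, as required. ∎

A layered automaton needs only to be completed.

**Theorem 4.4.** *If $L$ has a consistent layered automaton with $n$ states in all layers together, then it has a frame with $n+1$ states.*

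*Proof.* Let $\mathcal G$ be the disjoint union of the layers, completed by a sink. The residual of $u$ is determined by $\mathcal A_1(u)$, giving (F2).

Call a state $p$ *maximal* for an idempotent $e$ if $e$ loops at $p$ and at no child of $p$. Every state at which $e$ loops has a descendant that is maximal for $e$.

Suppose that $p$ is a descendant of $\mathcal A_1(u)$ that is maximal for $e$, and that $z$ loops at $p$. Then $(ez)^\omega$ has a run from $p$. If a suffix of this run were the image of a run in the next layer, then $e$ would have a run from some child $c$ of $p$. But then $c\cdot e$ would be a child of $p$ at which $e$ loops. Hence there is no such suffix, and $L(u,ez)$ is determined by the layer of $p$. Applying this to $e=v^{|\mathcal G|!}$, the prefix $ue$, and $z=\epsilon$ gives (F1).

Given a tower, let $p_0=\mathcal A_1(u)$, and for $i=1,\dots,h$ let $p_i$ be a descendant of $p_{i-1}$ that is maximal for $e_i$. This is possible since $e_1$ loops at $p_0$, and $e_ie_{i+1}\equiv e_i$ implies that $e_{i+1}$ loops at $p_i$. Take $s=p_h$. A word that loops at $s$ loops at all its ancestors. So the words of $X_i$ loop at $p_i$, and those of $X_1$ loop at $p_0$. Both sides of (1) are therefore determined by the layer of $p_i$. ∎

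In each case, the proof of (F1) computes $L(u,v)$ in polynomial time from the transformations that $u$ and $v$ induce on the frame. For compressed words, these transformations are obtained by one composition per definition. Together with Proposition 3.3, this gives the following.

**Corollary 4.5.** *A teacher who holds an acceptor of any of the four types can answer membership and equivalence queries in polynomial time.*

### 4.2. Operations on towers

From now on, $\mathcal G$ is a frame for $L$ with at most $N$ states, where $N\ge2$. Let $\pi=N^3\cdot N!$, and define
$$e\langle x\rangle=(e\,x\,e)^{\pi}.$$
Since $N!$ divides $\pi$, the word $x^\pi$ is an idempotent for every nonempty $x$. The factor $N^3$ will be used in Lemma 5.2.

The *rank* $\rho(x)$ of a word is the size of its image $\{s\cdot x\mid s\in\mathcal G\}$. It lies between $1$ and $N$, and it is at most the rank of any factor of $x$.

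**Lemma 4.6.** *Let $e$ and $f$ be idempotents, and let $x$ be a word.*

1. *If $f\le e$ and $f\not\equiv e$, then $\rho(f)<\rho(e)$.*
2. *The word $e\langle x\rangle$ is an idempotent, and $e\langle x\rangle\le e$. Moreover, $e\langle x\rangle\equiv e$ iff $\rho(exe)=\rho(e)$.*
3. *Every tower has height at most $N$.*

*Proof.* (1) As $f\equiv fe$, the image of $f$ is contained in that of $e$. If the images are equal, then $f$ fixes the image of $e$ pointwise, so $f\equiv ef\equiv e$.

(2) The first claim is immediate. If $\rho(exe)=\rho(e)$, then $exe$ permutes the image of $e$. All its powers then have rank $\rho(e)$, and (1) gives $e\langle x\rangle\equiv e$. The converse follows from $\rho(e\langle x\rangle)\le\rho(exe)\le\rho(e)$.

(3) Consecutive members of a tower are inequivalent by (F1), so their ranks strictly increase. ∎

The basic operation replaces the top of a tower and adjusts the other members to it. For a tower $\tau=(u;e_1,\dots,e_h)$ and an idempotent $g$, let
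$$\tau\triangleleft g=(uf_1;\,f_1,\dots,f_h),\qquad\text{where } f_h=g \text{ and } f_i=f_{i+1}\langle e_i\rangle \text{ for } i<h.$$
By construction, $f_1\le\dots\le f_h$ are idempotents and $uf_1f_1\equiv uf_1$. Only the alternation of the verdicts can fail. Hence $h$ membership queries decide whether $\tau\triangleleft g$ is a tower.

**Lemma 4.7.** *Let $\tau$ be a tower with top $e$ and anchor $s$, and let $g$ be an idempotent.*

1. *If $g\equiv e$, then $\tau\triangleleft g$ is a tower, and it is componentwise equivalent to $\tau$.*
2. *If $g=zez'$, where $z$ and $z'$ loop at $s$, then $\tau\triangleleft g$ is a tower.*

*Proof.* (1) Downward induction gives $f_i\equiv(e_{i+1}e_ie_{i+1})^\pi\equiv e_i$, and then $uf_1\equiv u$. Apply (F1).

(2) Downward induction gives $f_i=z_ie_iz_i'$ for some $z_i,z_i'\in X_i$. Thus $uf_1f_i^\omega=uf_1z_i(e_iz_i'z_i)^\omega$, where $f_1z_i\in X_1$. By equation (1), $L(uf_1,f_i)=L(u,e_i)$. ∎

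## 5. The Learning Algorithm

We first assume that the learner knows $N$, and remove this assumption at the end.

The learner maintains a closed table for the residuals of $L$. Its automaton $\mathcal R$ is the leading automaton of the hypothesis, and by (F2) it has at most $N$ states. We do not assume that $\mathcal R$ separates all residuals, or that it respects $\equiv$. A tower $(u;e_1,\dots,e_h)$ *sits at* a state $r$ of $\mathcal R$ if $\mathcal R(u)=r$ and all the $e_i$ loop at $r$.

### 5.1. From a tower to a monitor

For a tower $\tau$ with top $e$ that sits at $r$, define
$$K_\tau=\{x\in\Sigma^*\mid x\text{ loops at } r,\text{ and } \tau\triangleleft e\langle x\rangle\text{ is a tower}\}.$$
Membership in $K_\tau$ is decided by at most $N$ membership queries. If $x\in K_\tau$, then $\tau\triangleleft e\langle x\rangle$ also sits at $r$. By (F1), componentwise equivalent towers that sit at $r$ define the same language.

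The language $K_\tau$ need not have a small DFA. For example, let $L$ consist of the words over $\{1,\dots,n\}$ in which some letter occurs only finitely often (cf. [LW25]). It has a DPA with $O(n)$ states. For a tower of height one whose top is a power of the letter $1$, the language $K_\tau$ consists of the words that miss one of $2,\dots,n$, and requires $2^{n-1}$ states. If the top instead contains all letters but one, then two states suffice.

The next lemma shows that a large table always leads to an improvement of this kind.

**Lemma 5.1.** *Let $\tau$ be a tower with top $e$ that sits at $r$. Given a table for $K_\tau$ with $N^2+1$ distinct rows, one can compute a tower of the same height that sits at $r$, and whose top $e'$ satisfies $e'\le e$ and $\rho(e')<\rho(e)$. This takes polynomial time, using membership queries.*

*Proof.* Call a word $w$ *shrinking* if $w\in K_\tau$ and $e\langle w\rangle\not\equiv e$. The learner cannot recognize shrinking words, but it can produce a short list that contains one.

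*Construction.* Consider each ordered pair $x,x'$ of row words for which the table has a test $y$ with $xy\in K_\tau$ and $x'y\notin K_\tau$. Choose one such $y$, and put on the list the two words
$$xy\qquad\text{and}\qquad z=x'ye\,(exye)^{\pi-1}.$$
Set $\tau'=\tau$ and go through the list. Whenever the current word $w$ belongs to $K_{\tau'}$, replace $\tau'$ by $\tau'\triangleleft e'\langle w\rangle$, where $e'$ is the current top. Output the final $\tau'$.

*Correctness.* Let $s$ be an anchor of $\tau$. The product $\mathcal R\times\mathcal G$ has at most $N^2$ states, so two row words $x,x'$ lead from $(r,s)$ to the same state. Their rows differ. After possibly exchanging them, we may thus assume that they contributed the words $xy$ and $z$ above. Suppose that neither of these is shrinking.

Since $xy\in K_\tau$, the word $xy$ loops at $r$ and $e\langle xy\rangle\equiv e$. As $e$ loops at $(r,s)$, we obtain
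$$(r,s)\cdot z=(r,s)\cdot xye\,(exye)^{\pi-1}=(r,s)\cdot e\langle xy\rangle=(r,s).$$
By Lemma 4.7(2), $z\in K_\tau$. Since $z$ is not shrinking, Lemma 4.6(2) gives $\rho(eze)=\rho(e)$. The word $ex'ye$ is a prefix of $eze$, so its rank is also $\rho(e)$, and therefore $e\langle x'y\rangle\equiv e$. Furthermore, $x'y$ loops at $r$, because $xy$ does. By Lemma 4.7(1), $x'y\in K_\tau$, a contradiction.

The list therefore contains a shrinking word. Until the first one is reached, $\tau'$ remains componentwise equivalent to $\tau$, by Lemma 4.7(1). That word is consequently applied, and it strictly decreases the rank of the top. Every replacement moves the top downward in the order $\le$, so the later ones cannot increase the rank. ∎

A *worker* consists of a tower $\tau$ sitting at some state $r$, and a closed table for $K_\tau$ with at most $N^2$ rows. Let $\mathcal D$ be the DFA of this table. A *correction* for the worker is a word on which $\mathcal D$ and $K_\tau$ disagree. The worker processes it by applying Lemma 2.1 with $t=\epsilon$, and closing the table again.

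Whenever closing a table, including the initial one, produces $N^2+1$ rows, the worker replaces its tower according to Lemma 5.1 and starts a new table. The rank of its top decreases each time, so it uses at most $N$ tables. Each correction adds a row. Hence **a worker receives at most $N^3$ corrections in its lifetime**. Its height and its state $r$ never change, and its top only moves downward in the order $\le$.

The *monitor of the worker* is obtained from the product $\mathcal D\times\mathcal R$. We keep the states that lie on a path from $(\epsilon,r)$ to a state $(d,r)$ with $d$ accepting, and label each by its second component. The monitor has at most $N^3$ states, and its level is the height of $\tau$.

Call a lasso $(u,v)$ *prepared* if $v=v_0^\pi$ for some word $v_0$ that loops at $\mathcal R(u)$. Every lasso can be turned into a prepared one for the same ω-word, by normalizing it with respect to $\mathcal R$, as in the definition of FDFAs, and raising the period to the power $\pi$. The period of a prepared lasso is an idempotent.

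**Lemma 5.2.** *Let $(u,v)$ be prepared. The monitor of a worker sitting at $r$ catches $uv^\omega$ iff there are words $a,b$ such that $r\cdot a=\mathcal R(u)$, $\mathcal R(u)\cdot b=r$, and $\mathcal D$ accepts $avb$. This can be decided, and such words found, in polynomial time.*

*Proof.* If the word is caught, then advancing the run to the beginning of a copy of $v$ gives a monitor state $c$ with label $\mathcal R(u)$ from which $v$ has a run. Let $a$ lead from $(\epsilon,r)$ to $c$, and let $b$ lead from $c\cdot v$ to some $(d,r)$ with $d$ accepting.

Conversely, given $a$ and $b$, the run of the product on $avb$ stays within the monitor. The $\pi+1>N^3$ states at the boundaries of the copies of $v_0$ all have the label $\mathcal R(u)$, and two of them coincide. From that state, $v_0^\omega=v^\omega$ has a run.

The algorithmic claim follows by trying all monitor states $c$ and choosing shortest words $a$ and $b$. ∎

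### 5.2. Extending a tower

Suppose that a monitor catches a word, yet the verdict of its level is wrong for that word. We would like to place the period of the word on top of the worker's tower. To this end, we insert the period into the tower and then rotate the whole tower.

**Lemma 5.3.** *Let $\tau$ be a tower of height $h$ sitting at $r_0$, and let $v$ be an idempotent that loops at $r$. Suppose that $r_0\cdot a=r$, $r\cdot b=r_0$, and $avb\in K_\tau$. Then one can construct in polynomial time a tower of height $h$ that sits at $r$ and whose top is $\le v$.*

*Proof.*

*Construction.* Let $e$ be the top of $\tau$, let $g=e\langle avb\rangle$, and let $\tau\triangleleft g=(u';f_1,\dots,f_h)$. This is a tower sitting at $r_0$. Put
$$\alpha=eav,\qquad \beta=vbe\,(eavbe)^{\pi-1},\qquad \tilde u=u'\alpha,\qquad \tilde f_i=\beta f_i\alpha .$$
The output is $(\tilde u;\tilde f_1,\dots,\tilde f_h)$.

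*Correctness.* Since $vv\equiv v$, we have $\alpha\beta\equiv g=f_h$. Therefore
$$\tilde f_i\tilde f_j\equiv\beta f_igf_j\alpha\equiv\tilde f_{\min(i,j)}\qquad\text{and}\qquad \tilde u\tilde f_1\equiv u'gf_1\alpha\equiv\tilde u .$$
Moreover, $\tilde u\tilde f_i^{\,\omega}=u'(\alpha\beta f_i)^\omega$ and $\alpha\beta f_i\equiv f_i$, so $L(\tilde u,\tilde f_i)=L(u',f_i)$. The output is thus a tower.

In $\mathcal R$, the word $\alpha$ leads from $r_0$ to $r$, and $\beta$ leads from $r$ to $r_0$, so the tower sits at $r$. Finally, $\tilde f_h$ begins and ends with $v$, so $\tilde f_h\le v$. ∎

### 5.3. The main loop

Starting a new worker for every extended tower would give no bound on the number of workers. We therefore try to derive each new tower from an earlier one.

The learner maintains a set of *records*, which is initially empty. A record consists of a tower $\theta$, called its *base*, a natural number, called its *generation*, and a worker that was started with the tower $\theta$. The base and the generation are never modified. The hypothesis is the chain formed by $\mathcal R$ and the monitors of all workers.

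Each round begins with an equivalence query. If the hypothesis is correct, the learner stops. Otherwise, it turns the counterexample into a prepared lasso $(u,v)$. Let $r=\mathcal R(u)$, and let $h$ be the level of $uv^\omega$ in the hypothesis. Since the hypothesis errs on this word,
$$L(u,v)=(h+1)\bmod 2.$$
Call a record *relevant* if its base has height $h+1$ and sits at $r$. The round continues as follows.

**Step 1. Find a tower $\theta_0$ of height $h+1$ with top $v$.**
If $h=0$, let $\theta_0=(uv;v)$. Otherwise, choose a worker of height $h$ whose monitor catches $uv^\omega$. Let $\tau$ be its tower, and obtain $a,b$ from Lemma 5.2.

- (a) If $avb\notin K_\tau$, give $avb$ to this worker as a correction, and end the round.
- (b) Otherwise, obtain $(\tilde u;\tilde f_1,\dots,\tilde f_h)$ from Lemma 5.3. If $L(\tilde u,v)\neq L(u,v)$, enlarge the table of $\mathcal R$, delete all records, and end the round.
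- (c) Otherwise, let $\theta_0=(\tilde u;\tilde f_1,\dots,\tilde f_h,v)$.

**Step 2. Try to use an existing worker.**
Look for a relevant record such that $t\langle v\rangle\in K_\tau$, where $t$ is the top of its base and $\tau$ is the current tower of its worker. If there is one, give $t\langle v\rangle$ to this worker as a correction, and end the round.

**Step 3. Create a record.**
Call a relevant record *compatible* if $\theta\triangleleft v\langle t\rangle$ is a tower, where $\theta$ is its base and $t$ is the top of $\theta$.

- If no record is compatible, add a record with base $\theta_0$ and generation $0$.
- Otherwise, choose a compatible record of the largest generation $\gamma$. Add a record with base $\theta\triangleleft v\langle t\rangle$ and generation $\gamma+1$. The chosen record is kept.

**Lemma 5.4.** *Every round with a counterexample gives a valid correction to a worker, enlarges $\mathcal R$, or adds a record. The base of an added record is a tower of height $h+1$ that sits at $r$ and whose top is $\le v$.*

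*Proof.* In Step 1(a), the worker's DFA accepts $avb$ by Lemma 5.2, so this word is a correction.

In Step 1(b), we have $\mathcal R(\tilde u)=\mathcal R(u)=r$, while the test $(\epsilon,v)$ separates $\tilde u$ from $u$. One of these two words therefore disagrees on this test with the row word of $r$, and Lemma 2.1 applies.

In Step 2, the word $t\langle v\rangle$ has the form $avb$, where $a=t$ and $b=t(tvt)^{\pi-1}$ both loop at $r$. If the worker's DFA accepted it, then by Lemma 5.2 a monitor of level $h+1$ would catch $uv^\omega$, contrary to the definition of $h$. So the DFA rejects a word of $K_\tau$, and this word is a correction.

If Step 3 is reached, then $\theta_0$ is a tower sitting at $r$ with top $v$. This is immediate for $h=0$, and otherwise follows from Lemma 5.3 and the test in Step 1(b). The other possible base is a tower by compatibility. It sits at $r$ because $t$ and $v$ loop at $r$, and its top is $v\langle t\rangle\le v$. ∎

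### 5.4. Complexity

It remains to bound the number of records. Step 2 ensures that generations stay small. The choice in Step 3 ensures that they increase among relevant records with the same anchor.

**Lemma 5.5.** *While $\mathcal R$ remains unchanged, at most $N^4$ records are created.*

*Proof.* We first show that the top of a base of generation $\gamma$ has rank at most $N-\gamma$. This is trivial for $\gamma=0$.

Suppose that Step 3 derives a new base from a base with top $t$. Let $\tau$ be the current tower of the corresponding worker, and let $e$ be its top, so that $e\le t$. If $t\langle v\rangle\equiv t$, then
$$e\big\langle t\langle v\rangle\big\rangle\equiv(ete)^\pi\equiv e .$$
By Lemma 4.7(1), $t\langle v\rangle$ would then belong to $K_\tau$, and the round would have ended in Step 2. Hence $t\langle v\rangle\not\equiv t$, and Lemma 4.6(2) gives $\rho(tvt)<\rho(t)$. The new top $(vtv)^\pi$ has the factor $tvvt\equiv tvt$, so its rank is smaller than $\rho(t)$. This proves the claim. All generations therefore lie in $\{0,\dots,N-1\}$.

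For the analysis, fix an anchor of each base. Consider two records whose bases have the same height, sit at the same state, and have the same anchor $s$. We show that the later record has the larger generation.

Let $v$ be the period in the round that created the later record, and let $g$ be the top of its base. The word $g$ loops at $s$, and $g\le v$ by Lemma 5.4. Thus
$$s\cdot v=s\cdot gv=s\cdot g=s .$$
Let $\theta$ be the earlier base and $t$ its top. Both $t$ and $v$ loop at $s$, which is an anchor of $\theta$. By Lemma 4.7(2), $\theta\triangleleft v\langle t\rangle$ is a tower. The earlier record was therefore compatible in that round, and Step 3 assigned the new record a larger generation.

Consequently, a record is determined by its height, its state in $\mathcal R$, its anchor, and its generation. Each of these takes at most $N$ values. ∎

**Theorem 5.6.** *Suppose that $L$ has a frame with at most $N$ states. Given $N$, the algorithm learns $L$ with $O(N^8)$ equivalence queries, on chains with $O(N^7)$ states. At every moment, the time it has used is polynomial in $N$, $|\Sigma|$, and the size $m$ of the largest counterexample received so far.*

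*Proof.* The automaton $\mathcal R$ is enlarged fewer than $N$ times. For each version of it there are at most $N^4$ records, and each worker receives at most $N^3$ corrections. By Lemma 5.4, there are $O(N^8)$ rounds. The algorithm stops only when the teacher confirms the hypothesis, so its output is correct. Each hypothesis has at most $N^4$ monitors, with at most $N^3$ states each.

For the running time, keep all stored words in one straight-line program. The stored words are the counterexamples, the members of towers, the lists of Lemma 5.1, the corrections, the tests, and the row words. Apart from the counterexamples, they are produced by concatenations, powers, and suffix operations, whose total number is polynomial in $N$ and $|\Sigma|$. All exponents are at most $\pi$, and $\log\pi=O(N\log N)$.

Suffix operations do not increase the depth, so the depth of the program is polynomial in $N$, $|\Sigma|$ and $m$. Each suffix operation adds at most that many definitions, so the size of the program is polynomial too.

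In particular, every binary search has polynomially many steps. Each such step, and each table entry, requires at most $N$ membership queries. Their words are built from stored words by polynomially many further operations, and are discarded afterwards. All the remaining work consists of reachability computations and runs of known automata on compressed words. ∎

*Proof of Theorem 1.1.* By Theorems 4.2–4.4, $L$ has a frame whose size $N_0$ is polynomial in the size of its smallest acceptor of the four types. Run the algorithm afresh for $N=2,4,8,\dots$. Abandon a run when a step cannot be carried out, or when it is about to exceed one of the bounds of Theorem 5.6, evaluated at the current $N$ and $m$.

Any run that ends with the teacher's confirmation gives a correct answer, and a run with $N\ge N_0$ is never abandoned. The total time is therefore polynomial in $N_0$, $|\Sigma|$, and the size of the largest counterexample. ∎

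The size of the hypotheses does not depend on $m$. With the teacher of Corollary 4.5, the counterexamples thus have polynomial size, and the entire interaction, including the teacher's work, takes polynomial time.

**Remark 5.7.** Compression does not make every deterministic acceptor learnable. Consider one-state automata whose acceptance condition is an arbitrary Boolean formula over the letters that occur infinitely often. The set of letters of a compressed word is computable in polynomial time. A polynomial learner for these automata would therefore predict Boolean formulas with membership queries. By [AK95], this is impossible if, for example, inverting RSA is intractable.

## 6. Discussion

FDFAs were brought into learning because their canonical forms correspond to right congruences. Our algorithm does not search for a canonical form, and so avoids its size. It uses only the fact that every tower has an anchor in a small automaton. For FDFAs this follows from saturation, whatever the leading automaton is. With compressed queries, the succinctness established in [ABF18] is therefore compatible with polynomial-time learning.

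We leave two questions unsettled. The first is whether Theorem 1.1 holds when queries must be written out. Our words become long because of the exponent $\pi$, the nesting within a tower, and the repeated replacement of tops.

The second is whether the theorem extends to deterministic Rabin and Streett automata. An automaton with $n$ states and $p$ pairs has a saturated FDFA of size $(n,4^pn)$, whose progress DFAs record which of the $2p$ sets were visited. Our result thus covers logarithmically many pairs, but gives no polynomial bound beyond that.
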